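\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{hypL}{\textsc{Linear Assumptions}}
\newtheorem*{hypQ}{\textsc{Quadratic Assumptions}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathscr T}
\newcommand{\PP}{\mathsf P}
\newcommand{\Pp}{\mathsf P^{\perp}}
\newcommand{\EE}{\mathsf E}
\newcommand{\MM}{\mathsf M}
\newcommand{\DD}{\mathsf D}
\newcommand{\GG}{\mathsf G}
\newcommand{\Hp}{H^{\bullet}}
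\newcommand{\Hm}{H^{\circ}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ns}{\mathrm{NS}}
\newcommand{\wave}{\mathrm{wave}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\Bou}{\mathrm{Bou}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\newcommand{\ttl}[1]{\textit{\textbf{#1}}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\title[Hydrodynamic limits without a spectral gap]{Hydrodynamic limits for conservative kinetic equations: large critical data without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the incompressible Navier-Stokes-Fourier system from an abstract class of quadratic kinetic equations, in the whole space and in the torus, in any dimension $d\ge2$. The linearized operator need not have a spectral gap: the only quantitative condition on it is that the viscosity and the heat conductivity be finite. The initial data may be large and ill-prepared. They need only converge in the critical space $\dot H^{d/2-1}$, provided the unscaled perturbation of the equilibrium is small in the Wiener algebra. An example shows that this proviso cannot be removed. For small Knudsen numbers the kinetic solution exists on any time interval on which the fluid solution is controlled, and converges strongly to it once the acoustic waves and the initial layer are subtracted. The result covers the Landau-Coulomb equation and the Boltzmann equation for all inverse power laws. It removes the spectral gap and the subcritical regularity from a theorem of Gervais and Lods, and gives the extensions proposed by Carrapatoso, Gallagher and Tristani.
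\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From collisional models to the Navier-Stokes-Fourier system}

Let $d\ge2$ and let $\Omega$ be $\R^d$ or $\T^d=(\R/2\pi\Z)^d$. We study, for $x\in\Omega$, $v\in\R^d$ and $0<\eps\le1$, the equation
\begin{equation}\label{eq:kin}
\partial_tf^\eps+\frac1\eps v\cdot\nabla_xf^\eps=\frac1{\eps^2}\LL f^\eps+\frac1\eps\QQ(f^\eps,f^\eps),\qquad f^\eps(0)=f^\eps_\ini,
\end{equation}
where the linear operator $\LL$ and the bilinear operator $\QQ$ act on $v$ only. The Boltzmann and Landau equations take this form in the diffusive scaling, when the density is written $\mu+\eps f^\eps$ with $\mu$ a Maxwellian. As $\eps\to0$, the velocity and the temperature of the gas are expected to solve
\begin{equation}\label{eq:NSF}
\begin{cases}
\partial_tu+\vartheta_\inc\,u\cdot\nabla_xu+\nabla_xp=\kappa_\inc\Delta_xu,\qquad\nabla_x\cdot u=0,\\
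\partial_t\theta+\vartheta_\Bou\,u\cdot\nabla_x\theta=\kappa_\Bou\Delta_x\theta,
\end{cases}
\end{equation}
the density fluctuation being $-\theta$. This system makes sense as soon as its coefficients are finite, and it is locally well-posed in the Fujita-Kato space $\dot H^{d/2-1}$. We ask how much more is needed for $f^\eps$ to follow the fluid solution during its whole lifespan.

\subsection{Literature review}

The formal derivation of \eqref{eq:NSF} for general collision operators is in \cite{BGL}. For renormalized solutions we refer to \cite{GSR}. We only discuss strong solutions.

Bardos and Ukai \cite{BU} treated small data by means of the spectral analysis of Ellis and Pinsky \cite{EP}. Gallagher and Tristani \cite{GT} removed the smallness condition for hard spheres, by constructing the kinetic solution around the fluid one. Their data are well-prepared in the periodic case. The starting point of the present paper is the abstract version of this result due to Gervais and Lods \cite[Theorem 1.10]{GL}. It holds in $\R^d$ for data in $H^s_x$, $s>d/2$, which must also lie in some $\dot H^{-\alpha}_x$ when $d=2$. It requires that $\LL$ have a spectral gap and a splitting compatible with a hierarchy of three Hilbert spaces.

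Very soft potentials, and in particular the Coulomb interaction, have no spectral gap. The results we know of in this range concern small data: see \cite{JXZ}, and above all Cao and Carrapatoso \cite{CC}, who prove strong convergence for the non-cutoff Boltzmann equation. For linear equations, and for the fractional limits that arise when a transport coefficient is infinite, see \cite{BKM}.

Critical regularity was reached by Carrapatoso, Gallagher and Tristani \cite{CGT}; see also \cite{JWZ} for a quantum model. They work in $\T^3$, with a spectral gap and with a well-prepared profile in $H^{1/2}$. This profile is truncated at the frequency $\eps^{-\alpha}$ with $\alpha<1/4$. The microscopic part of the data must tend to zero in $H^{1/2}$, and be $o(\eps^{-\beta})$ in $H^\ell$ with $\ell>3/2$ and $\beta<1/2$. In \cite[Remark 3]{CGT} they propose the whole space, ill-prepared data and very soft potentials as further problems.

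\subsection{Objectives of the paper}

We lift these restrictions simultaneously.
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item The spectral gap and the splitting are replaced by the condition $\kappa_\inc,\kappa_\Bou<\infty$, together with a qualitative condition which gives a meaning to the linear equation.
\item The data converge in $\dot H^{d/2-1}$, which is $L^2$ when $d=2$, and may have size $c_0/\eps$ in the Wiener algebra. The constant $c_0$ does not depend on the fluid solution, and it cannot be taken arbitrarily large.
\item The acoustic and microscopic parts of the data are of arbitrary size, in the torus as well as in the whole space. In the torus the acoustic waves do not disperse, and we identify their limit dynamics.
\end{enumerate}

Several ingredients come from earlier work. The construction around the fluid solution is that of \cite{GT,GL}. Estimates at fixed frequency, integrated in $\xi$ afterwards, are used in \cite{DLSS,CC}, and scalar majorants in Fourier variables go back to \cite{LS}. The compensating function is Kawashima's \cite{Kaw}; see also \cite{Duan,CC}. Approximate correctors under a finite variance condition are an idea of Kipnis and Varadhan \cite{KV}. The threshold $|\xi|\sim1/\eps$ comes from Danchin's work on the low Mach number limit \cite{D1}. The filtering of fast waves is due to Schochet \cite{Sch}, and the structure of the resonant system is known for compressible fluids \cite{Mas,D2,JL}. The main new point is that, with these tools, the problem reduces to a single scalar convolution inequality, \eqref{eq:majorant} below, which is bounded on the critical space and does not involve the spectrum of $\LL-iv\cdot\xi$.

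\subsection{Notations}

The frequency $\xi$ ranges over $\R^d$, or over $\Z^d$ with the counting measure, and $f(x)=\int e^{ix\cdot\xi}\hat f(\xi)\dd\xi$. We set $[\xi]=|\xi|$ on $\R^d$ and $[\xi]=\max(1,|\xi|)$ on $\Z^d$. We fix exponents
\[
0\le s_0\le\frac d2-1\le s_1,\qquad\text{and put}\qquad\varpi(\xi)=[\xi]^{s_0}+[\xi]^{s_1},\qquad m_\eps(\xi)=\frac{[\xi]}{1+\eps[\xi]}.
\]
For a function $a\ge0$ of $\xi$ we write $|a|_X=\|\varpi a\|_{L^2}$ and $|a|_1=\|a\|_{L^1}$. For $f$ with values in a Hilbert space $Y$ we write $\|f\|_{X(Y)}=\big|\,\|\hat f\|_Y\big|_X$, or simply $\|f\|_X$ if $Y$ is finite dimensional. Thus $X$ is the critical Sobolev space if $s_0=s_1=d/2-1$, and $X=H^s$ if $(s_0,s_1)=(0,s)$.

Let $\mu$ be a radial probability density on $\R^d$ with $\int|v|^6\mu<\infty$. The norm and the inner product of the complex space $H=L^2(\mu^{-1}\dd v)$ are denoted by $\|\cdot\|$ and $\la\cdot,\cdot\ra$, the latter being linear in its first argument. The Wiener norm is $\|f\|_\WW=\int\|\hat f(\xi)\|\dd\xi$. We set
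\[
E=\int|v|^2\mu,\quad K=\frac1{E^2}\int|v|^4\mu>1,\quad\chi=\frac{|v|^2/E-K}{K-1}\,\mu,\quad\mathbf A=v_1v_2\mu,\quad\mathbf B=v_1\chi .
\]
Unless stated otherwise, constants $C$ depend only on $d,s_0,s_1,\LL$ and $\QQ$.

\subsection{Assumptions}

\begin{hypL}\leavevmode
\begin{enumerate}[label=\textnormal{\textbf{(L\arabic*)}}]
\item\label{L1} $\LL$ is a real, self-adjoint, non-positive operator on $H$, and it commutes with the orthogonal changes of the variable $v$.
\item\label{L2} $\Ker\LL=\mathrm{Span}\{\mu,v_1\mu,\dots,v_d\mu,|v|^2\mu\}$.
\end{enumerate}
\end{hypL}

Let $\PP$ be the orthogonal projector on $\Ker\LL$ and $\Pp=1-\PP$. The operator $\Lambda=\PP-\LL$ is positive and injective. Let $\Hp$ and $\Hm$ be the completions of the domains of $\Lambda^{1/2}$ and $\Lambda^{-1/2}$ for the norms
\[
\|f\|_\bullet=\|\Lambda^{1/2}f\|,\qquad\|f\|_\circ=\|\Lambda^{-1/2}f\|.
\]
These spaces are dual to each other and $\Lambda:\Hp\to\Hm$ is an isometry. \emph{No inclusion between $H$ and $\Hp$ is assumed.} The form domain of $\LL$ is $V=H\cap\Hp$, with $\|f\|_V^2=\|f\|^2+\|\Pp f\|_\bullet^2$. Our test functions are
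\[
\TT=\{\varphi\in V\;;\ \varphi,\,v_1\varphi,\dots,v_d\varphi\in H\cap\Hm\}.
\]

\begin{enumerate}[label=\textbf{(L\arabic*)},start=3]\itshape
\item\label{L3} $\|\mathbf A\|_\circ<\infty$ and $\|\mathbf B\|_\circ<\infty$.
\item\label{L4} $\TT$ is dense in $V$. Moreover, if $\xi\in\R^d$, $f\in V$ and $F\in V'$ satisfy $i\la f,(v\cdot\xi)\varphi\ra=\la F,\varphi\ra$ for all $\varphi\in\TT$, then $\re\la F,f\ra=0$.
\end{enumerate}

By \eqref{eq:coef} below, \ref{L3} says exactly that the viscosity and the conductivity are finite. It implies $\Ker\LL\subset\TT$, because for $\phi\in\Ker\LL$ the function $\Pp(v_j\phi)$ is a linear combination of rotations of $\mathbf A$ and $\mathbf B$. Assumption \ref{L4} says that transport produces no energy. It holds whenever smooth cut-offs in $v$ behave well on $V$ (Lemma \ref{lem:cutoff}).

Since only $\QQ(f,f)$ enters \eqref{eq:kin}, we take $\QQ$ symmetric.

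\begin{hypQ} The map $\QQ:V\times V\to\Hm$ is the complex bilinear extension of a real symmetric map, and:
\begin{enumerate}[label=\textnormal{\textbf{(B\arabic*)}}]
\item\label{B1} $\PP\QQ(f,g)=0$;
\item\label{B2} $\QQ$ commutes with the orthogonal changes of the variable $v$;
\item\label{B3} $\|\QQ(f,g)\|_\circ\le C\big(\|f\|_\bullet\|g\|+\|f\|\,\|\Pp g\|_\bullet\big)$.
\end{enumerate}
\end{hypQ}

\begin{rem}\label{rem:B3}
Writing $g=\PP g+\Pp g$, one sees that \ref{B3} follows from the two bounds
\begin{equation}\label{eq:B3bis}
\|\QQ(f,g)\|_\circ\le C\big(\|f\|_\bullet\|g\|+\|f\|\,\|g\|_\bullet\big),\qquad\|\QQ(f,\phi)\|_\circ\le C\|f\|_\bullet\|\phi\|\quad(\phi\in\Ker\LL).
\end{equation}
With a spectral gap the second is a consequence of the first. The assumptions of \cite[Theorem 1.10]{GL} imply all of the above (Appendix \ref{app:GL}).
\end{rem}

\subsection{Main results}

The coefficients of \eqref{eq:NSF} are
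\begin{equation}\label{eq:coef}
\begin{aligned}
\kappa_\inc&=\frac dE\|\mathbf A\|_\circ^2,&\qquad\vartheta_\inc&=\frac{2d}E\la\Lambda^{-1}\QQ(v_1\mu,v_2\mu),\mathbf A\ra,\\
\kappa_\Bou&=\frac{\|\mathbf B\|_\circ^2}{\|\chi\|^2},&\vartheta_\Bou&=\frac2{\|\chi\|^2}\la\Lambda^{-1}\QQ(v_1\mu,\chi),\mathbf B\ra.
\end{aligned}
\end{equation}
For a unit vector $\omega$ we define the acoustic mode, the speed of sound and the acoustic damping by
\[
\psi(\omega)=\frac1{\sqrt2}\Big(\frac{|v|^2}{E\sqrt K}+\sqrt{\frac dE}\;\omega\cdot v\Big)\mu,\qquad c=\sqrt{\frac{KE}d},\qquad\kappa_\wave=\|\Pp(v\cdot\omega)\psi(\omega)\|_\circ^2 .
\]
For $\xi\ne0$, a direct computation shows that the operator $\EE_\xi=\PP(v\cdot\xi)\PP$ on $\Ker\LL$ has the eigenvalues $\alpha c|\xi|$, $\alpha\in\{0,\pm1\}$. Let $\Pi_\alpha=\Pi_\alpha(\xi)$ be the corresponding orthogonal projectors. The range of $\Pi_{\pm1}$ is spanned by $\psi(\pm\xi/|\xi|)$, and that of $\Pi_0$ is $\{u\cdot v\mu+\theta\chi\,;\,u\perp\xi\}$.

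We call \emph{solution} of \eqref{eq:kin} on $[0,T)$ a function $f$ with the following properties. For every $T'<T$,
\[
\int\Big(\sup_{t\le T'}\|\hat f(t,\xi)\|+\|\hat f(\cdot,\xi)\|_{L^2(0,T';\Hp)}\Big)\dd\xi<\infty.
\]
For almost every $\xi$, the function $\hat f(\cdot,\xi)$ is continuous in $H$ and solves the Fourier transform of \eqref{eq:kin} against test functions in $\TT$.

\begin{theo}[\ttl{Hydrodynamic limit for critical data}]\label{thm:main}
Assume \ref{L1}--\ref{L4} and \ref{B1}--\ref{B3}. There exist $c_0,c_1>0$, depending only on $d,s_0,s_1,\LL,\QQ$, with the following property. Let $f^\eps_\ini,f_\ini\in X(H)$ be real-valued and such that
\begin{equation}\label{eq:data}
\lim_{\eps\to0}\|f^\eps_\ini-f_\ini\|_{X(H)}=0,\qquad\limsup_{\eps\to0}\ \eps\|f^\eps_\ini\|_\WW\le c_0 .
\end{equation}
If $\Omega=\T^d$, assume also $\int\PP f^\eps_\ini\dd x=0$. Let $T\in(0,\infty]$, and let $(u,\theta)$ be a real solution of \eqref{eq:NSF} such that $f_\ns:=u\cdot v\mu+\theta\chi$ satisfies
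\begin{equation}\label{eq:NSclass}
f_\ns(0)=\Pi_0\PP f_\ini,\qquad f_\ns\in L^\infty(0,T;X),\qquad\nabla_xf_\ns\in L^2(0,T;X).
\end{equation}
\begin{enumerate}[label=\ttl{(\arabic*)}]
\item \ttl{Existence and uniqueness.} For $\eps$ small enough, \eqref{eq:kin} has a unique solution $f^\eps$ on $[0,T)$ such that $\eps\int\sup_{t<T}\|\hat f^\eps(t,\xi)\|\dd\xi\le c_1$. The quantity
\[
\sup_{t<T}\|f^\eps(t)\|_{X(H)}+\|m_\eps(D_x)\PP f^\eps\|_{L^2(0,T;X)}+\frac1\eps\|\Pp f^\eps\|_{L^2(0,T;X(\Hp))}
\]
is bounded independently of $\eps$.
\item \ttl{Decomposition and convergence.} One has $f^\eps=f_\ns+f^\eps_\wave+f^\eps_\kin+f^\eps_\err$, where:
\begin{itemize}
\item The error satisfies
\[
\lim_{\eps\to0}\Big(\sup_{t<T}\|f^\eps_\err(t)\|_{X(H)}+\|m_\eps(D_x)f^\eps_\err\|_{L^2(0,T;X(\Hp))}\Big)=0.
\]
\item The initial layer is $f^\eps_\kin(t)=e^{t\LL/\eps^2}\Pp f_\ini$. It tends to zero in $X(H)$ as $t/\eps^2\to\infty$.
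\item The acoustic part is $\hat f^\eps_\wave(t,\xi)=e^{-it\EE_\xi/\eps}\hat w(t,\xi)$, where $w$ does not depend on $\eps$ and $w(0)=(1-\Pi_0)\PP f_\ini$. If $\Omega=\R^d$, then $w(t)=e^{t\kappa_\wave\Delta_x}w(0)$ and $\sup_{t\ge t_*}\|f^\eps_\wave(t)\|_{L^\infty_x(H)}\to0$ for every $t_*>0$. If $\Omega=\T^d$, then $w$ solves the resonant equation \eqref{eq:w}, and $w\equiv0$ if $w(0)=0$.
\end{itemize}
\item \ttl{First order correction.} With $h^\eps=f_\ns+f^\eps_\wave$, one has in $L^2(0,T;X(\Hp))$
\[
\frac1\eps\Pp f^\eps_\err-\Lambda^{-1}\big(\QQ(h^\eps,h^\eps)-\Pp v\cdot\nabla_xh^\eps\big)\xrightarrow[\eps\to0]{}0 .
\]
\end{enumerate}
\end{theo}

\begin{rem}
By the Fujita-Kato theory \cite[Chapter 5]{BCD}, condition \eqref{eq:NSclass} holds for every $T$ smaller than the lifespan $T^*$ of the fluid solution. It holds with $T=\infty$ if $d=2$, and also if $d=3$ and $T^*=\infty$ (see \cite{GIP} for $\R^3$). In these cases the kinetic solution is global and the convergence is uniform in time.
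\end{rem}

\begin{rem}
If $f_\ini\in X(H)\cap\WW$, one can take $f^\eps_\ini=f_\ini$. With $X=H^s$, $s>d/2$, this gives the existence and convergence statements of \cite[Theorem 1.10]{GL}, without a gap and without the $\dot H^{-\alpha}$ condition in dimension two. For an arbitrary $f_\ini\in X(H)$, estimate \eqref{eq:bern} shows that the truncation of $f_\ini$ to $[\xi]\le1/\eps$ satisfies \eqref{eq:data}. In the setting of \cite{CGT}, the ranges $\alpha<1/4$ and $\beta<1/2$ thus become $\alpha\le1$ and $\beta\le1$. Our $L^2_t$ norm is equivalent to the norm $L^2_tH^{3/2}_x$ used there on the frequencies below $1/\eps$, and is weaker above.
\end{rem}

\begin{cor}[\ttl{Physical models}]\label{cor:models}
Let $d=3$ and let $\mu$ be the standard Maxwellian. Theorem \ref{thm:main} applies, with $\vartheta_\inc=\vartheta_\Bou=1$, to:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the Landau equation with $-3\le\gamma\le1$, including the Coulomb case $\gamma=-3$;
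\item the Boltzmann equation with kernel $|v-v_*|^\gamma b(\cos\vartheta)$, where $b\approx\vartheta^{-2-2s}$ on $(0,\pi/2]$, $0<s<1$ and $\max(-3,-\frac32-2s)<\gamma\le1$, which includes all inverse power laws;
\item the Boltzmann equation with $b$ bounded above and below, and $-\frac32<\gamma\le1$.
\end{enumerate}
\end{cor}

The second condition in \eqref{eq:data} concerns the actual perturbation $\eps f^\eps_\ini$ of the equilibrium. One would like to drop it and assume only convergence in the critical space. In our class of equations this is impossible.

\begin{prop}[\ttl{The Wiener condition cannot be removed}]\label{prop:counter}
Let $\Omega=\R^d$ and $X=\dot H^{d/2-1}$. There exist operators $\LL,\QQ$ satisfying all the assumptions, with a spectral gap, and data such that $f^\eps_\ini\to0$ in $X(H)$ and $\eps\|f^\eps_\ini\|_\WW=2$, whose solutions satisfy $\|f^\eps(t_\eps)\|_{X(H)}\to\infty$ for some $t_\eps<\eps^2$.
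\end{prop}

This example is not a physical model. We also point out what is not addressed here: we give no rate of convergence, and we do not treat the spaces with polynomial velocity weights of the second part of \cite{GL}.

\subsection{Outline of the paper}

Section \ref{sec:desc} introduces the norms and the averaged system, and describes the proof. The linear equation is studied in Section \ref{sec:lin} and the bilinear term in Section \ref{sec:bil}. The averaged system is solved in Section \ref{sec:avg}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Proposition \ref{prop:counter} in Section \ref{sec:counter}. The assumptions are verified in Appendix \ref{app}, which proves Corollary \ref{cor:models}.

\section{Description of the proof}\label{sec:desc}

\subsection{The functional setting}

For $t\le T$ we attach to $f$ the scalar function of $\xi$
\[
N_t[f](\xi)=\sup_{\tau<t}\|\hat f(\tau,\xi)\|+m_\eps(\xi)\|\PP\hat f(\cdot,\xi)\|_{L^2(0,t;H)}+\frac1\eps\|\Pp\hat f(\cdot,\xi)\|_{L^2(0,t;\Hp)},
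\]
and we write $N=N_T$. The same notation is used for a function of $(t,v)$ when $\xi$ is fixed. Since $m_\eps^{-1}=[\xi]^{-1}+\eps$,
\begin{equation}\label{eq:L2N}
\|\hat f(\cdot,\xi)\|_{L^2(0,t;\Hp)}\le\big([\xi]^{-1}+\eps\big)N_t[f](\xi).
\end{equation}
In the torus, all functions of $x$ satisfy $\PP\hat f(t,0)=0$; this property is preserved by the equation.

\subsection{The averaged system}

Let $\MM_\xi=\Pp(v\cdot\xi)\PP$, which maps $\Ker\LL$ to $H\cap\Hm$, and let $\MM_\xi^*:\Hp\to\Ker\LL$ be its adjoint. We define
\[
\GG_\xi=-i\MM_\xi^*\Lambda^{-1},\qquad\DD_\xi=\MM_\xi^*\Lambda^{-1}\MM_\xi,\qquad\overline\DD_\xi=\sum_\alpha\Pi_\alpha\DD_\xi\Pi_\alpha .
\]
For $\xi\ne0$ one has
\begin{equation}\label{eq:kerM}
\Ker\MM_\xi=\mathbb C\mu .
\end{equation}
Indeed, if $p$ is a polynomial and $(v\cdot\xi)p=a+b\cdot v+e|v|^2$, the restriction to $\xi^\perp$ shows that $a=e=0$, so that $p$ is constant. By isotropy and parity, $|\xi|^{-2}\overline\DD_\xi$ acts as $\kappa_\inc$ on $u\cdot v\mu$ for $u\perp\xi$, as $\kappa_\Bou$ on $\chi$, and as $\kappa_\wave$ on $\psi(\pm\xi/|\xi|)$. These three numbers are positive by \eqref{eq:kerM}. As $\|\GG_\xi S\|\le C|\xi|\,\|S\|_\circ$, the elementary energy estimate gives
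\begin{equation}\label{eq:ode}
\sup_{t<T}\|h(t)\|+|\xi|\,\|h\|_{L^2(0,T;H)}\le C\big(\|h(0)\|+|\xi|^{-1}\|\partial_th+\overline\DD_\xi h\|_{L^2(0,T;H)}\big)
\end{equation}
for functions $h(t)\in\Ker\LL$, and a right-hand side $\GG_\xi S$ contributes at most $C\|S\|_{L^2(0,T;\Hm)}$.

The \emph{averaged system} is the following equation for $h(t,x)\in\Ker\LL$. We write $\hat h_\alpha=\Pi_\alpha\hat h$ and, here and below, $\zeta=\xi-\eta$:
\begin{equation}\label{eq:avg}
\partial_t\hat h(\xi)+\overline\DD_\xi\hat h(\xi)=\sum_{\alpha,\beta,\beta'}\Pi_\alpha(\xi)\GG_\xi\int_{\{\alpha|\xi|=\beta|\zeta|+\beta'|\eta|\}}\QQ\big(\hat h_\beta(\zeta),\hat h_{\beta'}(\eta)\big)\dd\eta,\qquad h(0)=\PP f_\ini .
\end{equation}
We shall see that it has a solution $h=f_\ns+w$. The function $h^\eps=f_\ns+f^\eps_\wave$ is then given by $\hat h^\eps=e^{-it\EE_\xi/\eps}\hat h$.

\subsection{Decomposition of the solution}

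Let $U^\eps f_0+\mathcal I^\eps S$ denote the solution of the linear part of \eqref{eq:kin} with datum $f_0$ and source $\eps^{-1}S$, and let $\Psi^\eps[f,g]=\mathcal I^\eps\QQ(f,g)$. Let $\mathbf 1_\eps$ be the Fourier projector on $[\xi]\le\eps^{-1/2}$. We look for the solution in the form
\begin{equation}\label{eq:app}
f^\eps=f^\eps_\app+g,\qquad f^\eps_\app=\mathbf 1_\eps\big(U^\eps f_\ini+\Psi^\eps[h^\eps,h^\eps]\big).
\end{equation}
At each frequency $f^\eps_\app$ is close to $h^\eps+f^\eps_\kin$, and $N[f^\eps_\app]$ has a majorant independent of $\eps$. Dominated convergence then shows that the equation for $g$ has a source which vanishes in $X$. That equation is solved by a contraction argument.

\section{Analysis of the linearized equation}\label{sec:lin}

In this section $\xi$ is fixed. We study
\begin{equation}\label{eq:lin}
\partial_tf=\frac1{\eps^2}\LL f-\frac i\eps(v\cdot\xi)f+F,\qquad f(0)=f_0\in H,
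\end{equation}
in the weak sense: $f\in C([0,T);H)\cap L^2_{\rm loc}([0,T);V)$, and the test functions are in $\TT$. Let $\LL_\xi$ be the operator on $H$ defined by $\la\LL_\xi f,\varphi\ra=\la\LL f,\varphi\ra-i\la f,(v\cdot\xi)\varphi\ra$ for $\varphi\in\TT$, on the set of all $f\in V$ for which the right-hand side is $H$-continuous in $\varphi$. By density of $\TT$, we have $\LL_0=\LL$.

\begin{lem}[\ttl{The linear flow}]\label{lem:flow}
The operator $\LL_\xi$ generates a contraction semigroup on $H$. This semigroup is strongly continuous in $\xi$, locally uniformly in time. For $F\in L^2_{\rm loc}([0,T);V')$, equation \eqref{eq:lin} has a unique solution, and
\begin{equation}\label{eq:energy}
\frac12\frac{\dd}{\dd t}\|f\|^2+\frac1{\eps^2}\|\Pp f\|_\bullet^2=\re\la F,f\ra .
\end{equation}
\end{lem}

\begin{proof}
Assumption \ref{L4}, applied with $F=\LL f-\LL_\xi f$, gives $\re\la\LL_\xi f,f\ra=-\|\Pp f\|_\bullet^2$. The form $\la(1-\LL)f,\varphi\ra+i\la f,(v\cdot\xi)\varphi\ra$ on $V\times\TT$ is continuous in $f$, and its real part at $f=\varphi$ is $\|\varphi\|_V^2$. By the representation theorem of Lions \cite[Chapter III]{Lions}, $1-\LL_\xi$ is onto. The Lumer-Phillips theorem gives the semigroup.

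Let $\xi_n\to\xi$ and $f_n=(1-\LL_{\xi_n})^{-1}g$. Then $\|f_n\|_V^2=\re\la g,f_n\ra$, and every weak limit point of $(f_n)$ in $V$ equals $(1-\LL_\xi)^{-1}g$. The norms converge too, so the convergence is strong. The Trotter-Kato theorem gives the continuity in $\xi$, and hence also the measurability in $\xi$ of all functions constructed below.

If $f_0$ is in the domain of $\LL_{\eps\xi}$ and $F\in C^1([0,T);H)$, Duhamel's formula gives a solution satisfying \eqref{eq:energy}. On bounded time intervals, \eqref{eq:energy} controls its norm in $C_tH\cap L^2_tV$ by $\|f_0\|+\|F\|_{L^2_tV'}$. Existence and \eqref{eq:energy} follow in general by density. Finally, if $f$ solves \eqref{eq:lin} with $f_0=0$ and $F=0$, then $\int_0^tf$ lies in the domain of $\LL_{\eps\xi}$ and $\eps^{-2}\LL_{\eps\xi}\int_0^tf=f(t)$. Thus $f$ is a mild solution, and it vanishes.
\end{proof}

\begin{prop}[\ttl{Uniform estimate}]\label{prop:hypo}
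Let $\xi\ne0$. The solution of \eqref{eq:lin} satisfies
\[
N_t[f]\le C\big(\|f_0\|+\eps\|\Pp F\|_{L^2(0,t;\Hm)}+m_\eps(\xi)^{-1}\|\PP F\|_{L^2(0,t;H)}\big),
\]
with $C$ independent of $\eps$, $\xi$ and $t$. In the torus this also holds for $\xi=0$ if $\PP f_0=0$ and $\PP F=0$.
\end{prop}

\begin{proof}
The case $\xi=0$ follows from \eqref{eq:energy}. By isotropy we may assume $\xi=|\xi|e_1$. We write $m=m_\eps(\xi)$, $\EE=\EE_{e_1}$ and $\MM=\MM_{e_1}$.

\step{1}{A compensating operator} For a linear map $\mathsf K:\Ker\LL\to H$, consider the Hermitian form
\[
q(\phi)=\re\la v_1\phi,\mathsf K\phi\ra-\re\la\phi,\mathsf K\EE\phi\ra,\qquad\phi\in\Ker\LL .
\]
If $\mathsf K=\MM$, then $q(\phi)=\|\MM\phi\|^2$, which vanishes only on $\mathbb C\mu$ by \eqref{eq:kerM}. If $\mathsf K=\la\cdot,\mu\ra v_1\mu$, then $q(\mu)=\|v_1\mu\|^2>0$. Hence $q$ is positive definite for $\mathsf K=\MM+\delta\la\cdot,\mu\ra v_1\mu$ with $\delta>0$ small. This is an open condition on $\mathsf K$, and $\TT$ is dense in $H$. We can therefore fix $\mathsf K$ \emph{with values in $\TT$} such that $q(\phi)\ge\lambda\|\phi\|^2$ for some $\lambda>0$.

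\step{2}{The modified energy} Let $\Phi=\re\la f,i\mathsf K\PP f\ra$. Testing \eqref{eq:lin} against $\Ker\LL$ gives
\[
\partial_t\PP f=-\frac{i|\xi|}\eps\big(\EE\PP f+\MM^*\Pp f\big)+\PP F .
\]
We also test \eqref{eq:lin} against the range of $\mathsf K$. For $\varphi$ in this finite dimensional space, $\|\varphi\|_\bullet$, $\|\varphi\|_\circ$ and $\|v_1\varphi\|_\circ$ are all controlled by $\|\varphi\|$. We obtain
\[
\frac{\dd\Phi}{\dd t}\le-\frac{|\xi|}\eps q(\PP f)+C\Big(\frac1{\eps^2}\|\Pp f\|_\bullet\|\PP f\|+\frac{|\xi|}\eps\|\Pp f\|_\bullet\|f\|_\bullet+\|F\|_\circ\|\PP f\|+\|\PP F\|\,\|f\|_\bullet\Big).
\]
Set
\[
\mathscr D=m\|\PP f\|+\eps^{-1}\|\Pp f\|_\bullet,\qquad\mathscr F=\eps\|\Pp F\|_\circ+m^{-1}\|\PP F\|,\qquad\sigma=\eps m^2/|\xi| .
\]
Then $\sigma\le\eps m\le1$ and $m\|f\|_\bullet\le\mathscr D$, so that
\[
\sigma\frac{\dd\Phi}{\dd t}\le-\lambda m^2\|\PP f\|^2+C\eps^{-1}\|\Pp f\|_\bullet\,\mathscr D+C\mathscr F\mathscr D .
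\]
The right-hand side of \eqref{eq:energy} is at most $\mathscr F\mathscr D$, and $|\Phi|\le C\|f\|^2$. For $\delta'>0$ small enough, the functional $\frac12\|f\|^2+\delta'\sigma\Phi$ is therefore equivalent to $\|f\|^2$, and its derivative is at most $-C^{-1}\mathscr D^2+C\mathscr F^2$. An integration in time ends the proof.
\end{proof}

We now identify the limit of \eqref{eq:lin} for an oscillating source. We drop the index $\xi$.

\begin{prop}[\ttl{Limit at a fixed frequency}]\label{prop:limit}
Let $\xi\ne0$, $\nu\in\R$, $f_0\in H$, and $S\in L^2(0,T;\Hm)$ with $\PP S=0$. Put $S^\eps=e^{-i\nu t/\eps}S$, and let $f^\eps$ solve \eqref{eq:lin} with $F=\eps^{-1}S^\eps$. Let $\Pi$ be the orthogonal projector on $\Ker(\EE-\nu)$, which may be zero. Define
\[
\partial_th+\overline\DD h=\Pi\GG S,\quad h(0)=\PP f_0,\qquad h^\eps=e^{-it\EE/\eps}h,\qquad r^\eps=f^\eps-h^\eps-e^{t\LL/\eps^2}\Pp f_0 .
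\]
Then the quantity
\begin{equation}\label{eq:Err}
\mathscr E^\eps=\sup_{t<T}\|r^\eps\|+m_\eps\|\PP r^\eps\|_{L^2(0,T;H)}+\Big\|\frac1\eps\Pp r^\eps-\Lambda^{-1}(S^\eps-i\MM h^\eps)\Big\|_{L^2(0,T;\Hp)}
\end{equation}
tends to zero with $\eps$. Moreover $\mathscr E^\eps\le C(\|f_0\|+\|S\|_{L^2(0,T;\Hm)})$, with $C$ independent of $\eps,\xi,\nu$. In the torus this also holds for $\xi=0$, with $h=0$, if $\PP f_0=0$.
\end{prop}

\begin{proof}
The uniform bound follows from Proposition \ref{prop:hypo} and \eqref{eq:ode}. In the rest of the proof, constants may depend on $\xi,\nu,f_0$ and $S$. By linearity we consider two cases.

\step{1}{The case $\PP f_0=0$, $S=0$} Here $r^\eps(t)=(Z^\eps-Z)(t/\eps^2)$, with $Z^\eps(s)=e^{s\LL_{\eps\xi}}f_0$ and $Z(s)=e^{s\LL}f_0$. Let $\delta>0$. By the spectral theorem there is $s_*$ such that $\|Z(s_*)\|<\delta$. By Lemma \ref{lem:flow}, $Z^\eps\to Z$ in $C([0,s_*];H)$. By \eqref{eq:energy}, the norms of $Z^\eps$ in $L^2(0,s_*;V)$ converge to that of $Z$, so the convergence holds in this space too. Thus the interval $[0,\eps^2s_*]$ contributes $o(1)$ to $\mathscr E^\eps$. The remaining times contribute at most $C\delta$, by Proposition \ref{prop:hypo} and \eqref{eq:energy} applied from the time $\eps^2s_*$.

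\step{2}{The case $f_0\in\Ker\LL$} The space $\TT_0=\Pp\TT\subset\TT$ is dense in $\Pp\Hp$. In view of the uniform bound, we may assume that $S=\Lambda\varphi$, where $\varphi$ is $C^1$, compactly supported in $(0,T)$, and takes values in a finite dimensional subspace of $\TT_0$.

Choose linear maps $\mathsf R$ and $\mathsf R'$, with values in $\Ker\LL$, such that
\[
i(\EE\mathsf R-\mathsf R\EE)=\overline\DD-\DD,\qquad i(\EE-\nu)\mathsf R'=(1-\Pi)\GG .
\]
This is possible because $\overline\DD-\DD$ has zero diagonal blocks, and $\EE-\nu$ is invertible on the range of $1-\Pi$. Set $k=h^\eps+\eps\mathsf Rh^\eps+\eps\mathsf R'S^\eps$. Since $\partial_th^\eps+\frac i\eps\EE h^\eps+\overline\DD h^\eps=\Pi\GG S^\eps$, we have
\begin{equation}\label{eq:k}
\partial_tk+\frac i\eps\EE k+\DD k=\GG S^\eps+O(\eps)\qquad\text{in }L^2(0,T;H).
\end{equation}
In addition $k$ is bounded in $L^\infty\cap L^2(0,T;H)$, and $\eps\partial_tk$ is bounded in $L^2(0,T;H)$.

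Given $\delta>0$, choose a linear map $\mathsf C:\Ker\LL\to\TT_0$ such that $\|(\Lambda\mathsf C-\MM)\phi\|_\circ\le\delta\|\phi\|$. Define
\[
k_1=e^{-i\nu t/\eps}\varphi-i\mathsf Ck,\qquad\tilde f=k+\eps k_1 .
\]
The function $k_1$ takes values in a finite dimensional subspace of $\TT_0$. Hence $\eps\partial_tk_1$ and $(v\cdot\xi)k_1$ are bounded in $L^2(0,T;\Hm)$ by a constant $C_\delta$. The function $\tilde f$ solves \eqref{eq:lin} with the source $\eps^{-1}S^\eps+\tilde F$, where
\begin{align*}
\eps\Pp\tilde F&=i(\MM-\Lambda\mathsf C)k+\eps\big(\eps\partial_tk_1+i\Pp(v\cdot\xi)k_1\big),\\
\PP\tilde F&=\partial_tk+\frac i\eps\EE k+i\MM^*k_1=\Big(\partial_tk+\frac i\eps\EE k+\DD k-\GG S^\eps\Big)+\MM^*\Lambda^{-1}(\Lambda\mathsf C-\MM)k .
\end{align*}
By \eqref{eq:k}, both are at most $C\delta+C_\delta\eps$ in $L^2(0,T;\Hm)$. Also $\|\tilde f(0)-f_0\|\le C_\delta\eps$. Proposition \ref{prop:hypo} gives $N[f^\eps-\tilde f]\le C\delta+C_\delta\eps$. Finally, $\tilde f-h^\eps$ is $O(C_\delta\eps)$ in $L^\infty\cap L^2(0,T;H)$, and $\eps^{-1}\Pp\tilde f=k_1$ is within $C\delta+C_\delta\eps$ of $\Lambda^{-1}(S^\eps-i\MM h^\eps)$ in $L^2(0,T;\Hp)$. Therefore $\limsup\mathscr E^\eps\le C\delta$.

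For $\xi=0$ the same computation applies with $k=0$.
\end{proof}

\section{Bilinear theory}\label{sec:bil}

For non-negative functions $a,b$ of $\xi$ and $0\le\eps\le1$, we define
\[
\KK_\eps(a,b)(\xi)=\int\Big(\frac1{\max([\zeta],[\eta])}+\eps\Big)a(\zeta)\,b(\eta)\dd\eta,\qquad\zeta=\xi-\eta .
\]

\begin{lem}[\ttl{The scalar majorant}]
For all $t\le T$,
\begin{equation}\label{eq:pointQ}
\big\|\QQ\big(\hat f(\cdot,\zeta),\hat g(\cdot,\eta)\big)\big\|_{L^2(0,t;\Hm)}\le C\Big(\frac1{\max([\zeta],[\eta])}+\eps\Big)N_t[f](\zeta)\,N_t[g](\eta),
\end{equation}
and consequently
\begin{equation}\label{eq:majorant}
N_t\big[\Psi^\eps[f,g]\big]\le C\,\KK_\eps\big(N_t[f],N_t[g]\big).
\end{equation}
\end{lem}

\begin{proof}
By symmetry of $\QQ$ we may assume $[\zeta]\ge[\eta]$. By \ref{B3}, the left-hand side of \eqref{eq:pointQ} is at most a constant times
\[
\|\hat f(\zeta)\|_{L^2_t\Hp}\|\hat g(\eta)\|_{L^\infty_tH}+\|\hat f(\zeta)\|_{L^\infty_tH}\|\Pp\hat g(\eta)\|_{L^2_t\Hp}.
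\]
Now \eqref{eq:pointQ} follows from \eqref{eq:L2N}. Estimate \eqref{eq:majorant} follows from Minkowski's inequality, \ref{B1} and Proposition \ref{prop:hypo}.
\end{proof}

\begin{lem}[\ttl{Convolution estimates}]
For $a,b\ge0$ and $R>0$,
\begin{gather}
\int_{[\xi]\le R}a\dd\xi\le CR\,|a|_X,\label{eq:bern}\\
\|a*b\|_{L^2}\le C\big\|[\cdot]^{\frac12}a\big\|_{L^2}\big\|[\cdot]^{\frac{d-1}2}b\big\|_{L^2},\qquad|a*b|_X\le C\big|[\cdot]^{\frac12}a\big|_X\big|[\cdot]^{\frac12}b\big|_X,\label{eq:prod}\\
|\KK_\eps(a,b)|_X\le C\big(|a|_X|b|_X+\eps|a|_X|b|_1+\eps|a|_1|b|_X\big),\label{eq:KX}\\
\eps|\KK_\eps(a,b)|_1\le C\big(|a|_X+\eps|a|_1\big)\big(|b|_X+\eps|b|_1\big).\label{eq:K1}
\end{gather}
If $\eps>0$ and $a$ vanishes for $[\xi]>1/\eps$, then
\begin{equation}\label{eq:Klow}
|\KK_\eps(a,b)|_X\le C|a|_X|b|_X .
\end{equation}
\end{lem}

\begin{proof}
We use that $\varpi(\xi)\ge[\xi]^{d/2-1}$, that $\varpi$ is a non-decreasing function of $[\xi]$, and that $\varpi(\zeta+\eta)\le C\max(\varpi(\zeta),\varpi(\eta))$.

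Estimate \eqref{eq:bern} is the Cauchy-Schwarz inequality, since $\int_{[\xi]\le R}[\xi]^{2-d}\dd\xi\le CR^2$. The first bound in \eqref{eq:prod} follows from the Plancherel and H\"older inequalities and the Sobolev embeddings $\dot H^{1/2}\subset L^{2d/(d-1)}$ and $\dot H^{(d-1)/2}\subset L^{2d}$, or their inhomogeneous versions on the torus. The second bound follows from the first, because $\varpi\cdot(a*b)\le C(\varpi a)*b+C(\varpi b)*a$.

Next, $\KK_0(a,b)\le([\cdot]^{-1/2}a)*([\cdot]^{-1/2}b)$, so that $|\KK_0(a,b)|_X\le C|a|_X|b|_X$ by \eqref{eq:prod}. Young's inequality gives $|a*b|_X\le C(|a|_X|b|_1+|a|_1|b|_X)$. This proves \eqref{eq:KX}.

Integrating first in the smaller of the two frequencies and using \eqref{eq:bern}, we get $|\KK_0(a,b)|_1\le C(|a|_1|b|_X+|a|_X|b|_1)$. Together with $|a*b|_1=|a|_1|b|_1$, this proves \eqref{eq:K1}.

For \eqref{eq:Klow} we split the integral in $\eta$. Where $[\eta]\le1/\eps$, the kernel of $\KK_\eps$ is at most twice that of $\KK_0$. Where $[\eta]>1/\eps$, it is at most $2\eps$ and $\varpi(\xi)\le C\varpi(\eta)$. By Young's inequality and \eqref{eq:bern}, this region contributes at most $C\eps|a|_1|b|_X\le C|a|_X|b|_X$.
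\end{proof}

\section{The averaged system}\label{sec:avg}

\begin{prop}[\ttl{Solvability on the lifespan of the fluid}]\label{prop:avg}
Under the assumptions of Theorem \ref{thm:main}, system \eqref{eq:avg} has a real solution $h=f_\ns+w$ on $[0,T)$ with $\Pi_0w=0$, and the function
\[
n(\xi)=\sup_{t<T}\|\hat h(t,\xi)\|+[\xi]\,\|\hat h(\cdot,\xi)\|_{L^2(0,T;H)}
\]
satisfies $|n|_X<\infty$. If $\Omega=\R^d$, then $w(t)=e^{t\kappa_\wave\Delta_x}w(0)$.
\end{prop}

\begin{proof}
\step{1}{The fluxes} Let $\phi=u\cdot v\mu+\rho$ and $\phi'=u'\cdot v\mu+\rho'$, where $\rho,\rho'$ are radial elements of $\Ker\LL$. By isotropy and parity,
\begin{equation}\label{eq:flux}
\begin{aligned}
\big\la\Lambda^{-1}\QQ(\phi,\phi'),\Pp(v\otimes v\,\mu)\big\ra&=\vartheta_\inc\frac Ed\Big(\frac{u\otimes u'+u'\otimes u}2-\frac{u\cdot u'}d\,\mathrm{Id}\Big),\\
\big\la\Lambda^{-1}\QQ(\phi,\phi'),v\chi\big\ra&=\ell(\rho')u+\ell(\rho)u',
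\end{aligned}
\end{equation}
where $\ell(\rho)=\la\Lambda^{-1}\QQ(v_1\mu,\rho),\mathbf B\ra$. Indeed, the first expression is a trace-free symmetric matrix, the second is a vector, and both are $O(d)$-equivariant and symmetric in $(\phi,\phi')$. This determines their form, and the constant is found by taking $\phi=v_1\mu$, $\phi'=v_2\mu$. Testing \eqref{eq:avg} against $\chi$ and against $u'\cdot v\mu$ with $u'\perp\xi$, we deduce that the component $\alpha=0$ of \eqref{eq:avg} is exactly \eqref{eq:NSF} if only the term $\beta=\beta'=0$ is kept. This term does not contribute to $\alpha\ne0$.

\step{2}{The whole space} Let $\xi\ne0$ and $(\beta,\beta')\ne(0,0)$. The function $\eta\mapsto\beta|\xi-\eta|+\beta'|\eta|$ is real analytic and non-constant on the connected set $\R^d\setminus\{0,\xi\}$. Its level sets have measure zero. Only the term $\beta=\beta'=0$ remains in \eqref{eq:avg}, and $h=f_\ns+e^{t\kappa_\wave\Delta_x}w(0)$ is a solution.

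\step{3}{Resonances in the torus} All frequencies involved are non-zero, since $\hat h(t,0)=0$.

For $\alpha=0$, the only other resonances are $\beta'=-\beta\ne0$ with $|\zeta|=|\eta|$. They involve $\phi=\psi(\beta\zeta/|\zeta|)$ and $\phi'=\psi(-\beta\eta/|\eta|)$, for which $\rho=\rho'$ and $(u,u')$ is proportional to $(\zeta,-\eta)$. As $\zeta\cdot\xi=\eta\cdot\xi$, we have
\[
(\zeta\otimes\eta+\eta\otimes\zeta)\xi=(\zeta\cdot\xi)\,\xi,\qquad(\zeta-\eta)\cdot\xi=0 .
\]
By \eqref{eq:flux}, $\Pi_0\GG_\xi\QQ(\phi,\phi')=0$. Hence $f_\ns$ solves the component $\alpha=0$ of \eqref{eq:avg}, whatever $w$ is.

The components $\alpha\ne0$ read
\begin{equation}\label{eq:w}
\partial_tw-\kappa_\wave\Delta_xw=\mathcal N_1(f_\ns,w)+\mathcal N_2(w,w).
\end{equation}
The term $\mathcal N_1$ collects the resonances in which exactly one of $\beta,\beta'$ vanishes. It satisfies $\|\hat{\mathcal N}_1(\xi)\|\le C|\xi|\,(\|\hat f_\ns\|*\|\hat w\|)(\xi)$. The term $\mathcal N_2$ collects those with $\alpha\beta\beta'\ne0$. In that case the resonance condition is an equality in the triangle inequality, and it is equivalent to
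\[
\alpha\frac\xi{|\xi|}=\beta\frac\zeta{|\zeta|}=\beta'\frac\eta{|\eta|}.
\]
Write $w=\sum_\omega w_\omega\psi(\omega)$, where $\omega$ ranges over the unit vectors parallel to a vector of $\Z^d$, and $w_\omega$ is a scalar function with spectrum in $\R\omega\setminus\{0\}$. The $w_\omega$ are real when $w$ is real. Then
\[
\mathcal N_2(w,w)=-\Gamma\sum_\omega\omega\cdot\nabla_x(w_\omega^2)\,\psi(\omega),\qquad\Gamma=\big\la\Lambda^{-1}\QQ(\psi(\omega),\psi(\omega)),\Pp(v\cdot\omega)\psi(\omega)\big\ra\in\R .
\]
Two facts follow. First, $\mathcal N_2(w,w)$ is orthogonal to $w$ in $L^2_x$, because $\int w_\omega\,\omega\cdot\nabla_x(w_\omega^2)\dd x=0$. Second, on each lattice line through the origin the $\ell^1$ norm of $\hat w$ is at most $C\|\nabla_xw\|_{L^2}$. Young's inequality on each line then gives
\[
\big\||D_x|^{-1}\mathcal N_2(w,w)\big\|_X\le C\|\nabla_xw\|_{L^2}\|w\|_X .
\]

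\step{4}{Existence of $w$ in the torus} By \eqref{eq:NSclass} and interpolation, the function $\lambda(t)=\||D_x|^{1/2}f_\ns(t)\|_X$ belongs to $L^4(0,T)$. Consider the Galerkin approximations of \eqref{eq:w} on $0<|\xi|\le j$, which are real. By \eqref{eq:prod},
\begin{align*}
|\la\mathcal N_1,w\ra_{L^2}|&\le C\lambda\,\|w\|_{L^2}^{1/2}\|\nabla_xw\|_{L^2}^{3/2},&|\la\mathcal N_1,w\ra_X|&\le C\lambda\,\|w\|_X^{1/2}\|\nabla_xw\|_X^{3/2}.
\end{align*}
With the two facts above and Young's inequality, we obtain
\begin{align*}
\frac{\dd}{\dd t}\|w\|_{L^2}^2+\kappa_\wave\|\nabla_xw\|_{L^2}^2&\le C\lambda^4\|w\|_{L^2}^2,\\
\frac{\dd}{\dd t}\|w\|_X^2+\kappa_\wave\|\nabla_xw\|_X^2&\le C\big(\lambda^4+\|\nabla_xw\|_{L^2}^2\big)\|w\|_X^2 .
\end{align*}
Gronwall's lemma, applied to each inequality in turn, bounds $w$ in $L^\infty(0,T;X)$ and $\nabla_xw$ in $L^2(0,T;X)$, uniformly in $j$ and also when $T=\infty$. It also shows that $w=0$ if $w(0)=0$. Each Fourier coefficient is uniformly Lipschitz in time, so a subsequence converges coefficientwise, locally uniformly. By the gradient bound it converges in $L^2_{\rm loc}([0,T);L^2_x)$. This suffices to pass to the limit in \eqref{eq:w}.

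\step{5}{The bound on $n$} In both geometries, $h\in L^\infty(0,T;X)$ and $\nabla_xh\in L^2(0,T;X)$. By \eqref{eq:avg} and \eqref{eq:ode},
\[
n(\xi)\le C\|\hat f_\ini(\xi)\|+C\big\|(\|\hat h\|*\|\hat h\|)(\cdot,\xi)\big\|_{L^2(0,T)}.
\]
By \eqref{eq:prod}, the norm $|\cdot|_X$ of the last term is at most $C\||D_x|^{1/2}h\|_{L^4(0,T;X)}^2$, which is finite.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the decomposition \eqref{eq:app}. Equation \eqref{eq:kin} is equivalent to
\begin{equation}\label{eq:g}
g=g_0+2\Psi^\eps[f^\eps_\app,g]+\Psi^\eps[g,g],
\end{equation}
where
\[
g_0=U^\eps(f^\eps_\ini-\mathbf 1_\eps f_\ini)+\mathcal I^\eps\Sigma^\eps,\qquad\Sigma^\eps=\QQ(f^\eps_\app,f^\eps_\app)-\mathbf 1_\eps\QQ(h^\eps,h^\eps).
\]
We measure $g$ by means of
\[
\mathbf x(g)=\big|N[g]\big|_X,\qquad\mathbf y(g)=\eps\big|N[g]\big|_1 .
\]

\subsection{The approximate solution and the source term}

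As $h$ takes values in $\Ker\LL$, we can put the factor with the larger frequency in $L^2_t$ and the other one in $L^\infty_t$. This gives
\begin{equation}\label{eq:Qh}
\big\|\QQ\big(\hat h_\beta(\zeta),\hat h_{\beta'}(\eta)\big)\big\|_{L^2(0,T;\Hm)}\le C\,\frac{n(\zeta)\,n(\eta)}{\max([\zeta],[\eta])}.
\end{equation}
Set $a=C_0\big(\|\hat f_\ini\|+n+\KK_0(n,n)\big)$. This function does not depend on $\eps$, and $|a|_X<\infty$ by \eqref{eq:KX} with $\eps=0$. If $C_0$ is large enough, Proposition \ref{prop:hypo} and \eqref{eq:Qh} give
\begin{equation}\label{eq:dom}
N[f^\eps_\app]+N[h^\eps]+N[f^\eps_\kin]\le a .
\end{equation}

\begin{lem}[\ttl{Convergence of the approximate solution}]\label{lem:app}
Let $\mathscr E^\eps(\xi)$ be given by \eqref{eq:Err}, where $r^\eps$, $h^\eps$ and $S^\eps$ are the Fourier transforms at $\xi$ of $f^\eps_\app-h^\eps-f^\eps_\kin$, $h^\eps$ and $\QQ(h^\eps,h^\eps)$. Then $\mathscr E^\eps(\xi)\to0$ for almost every $\xi$, and $|\mathscr E^\eps|_X\to0$.
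\end{lem}

\begin{proof}
Fix $\xi$ such that $a(\xi)<\infty$. For small $\eps$, the projector $\mathbf 1_\eps$ equals $1$ at $\xi$. The Fourier transform of $\QQ(h^\eps,h^\eps)$ at $\xi$ is
\[
\sum_{\beta,\beta'}\int e^{-i\nu t/\eps}\,\QQ\big(\hat h_\beta(\zeta),\hat h_{\beta'}(\eta)\big)\dd\eta,\qquad\nu=c\big(\beta|\zeta|+\beta'|\eta|\big).
\]
We apply Proposition \ref{prop:limit} to the datum $\hat f_\ini(\xi)$ with no source, and to each integrand with zero datum. By \eqref{eq:avg}, the sum and integral of the resulting limit profiles is $\hat h(\cdot,\xi)$. The errors tend to zero for almost every $\eta$. By the uniform bound in Proposition \ref{prop:limit} and \eqref{eq:Qh}, they are dominated by an integrable function of $\eta$. Hence $\mathscr E^\eps(\xi)\to0$. Since $\mathscr E^\eps\le Ca$ by \eqref{eq:Qh} and \eqref{eq:dom}, dominated convergence in $\xi$ gives the second claim.
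\end{proof}

\begin{lem}[\ttl{Estimate of the source term}]\label{lem:source}
One has $\mathbf x(g_0)\to0$ and $\limsup\mathbf y(g_0)\le C_1c_0$, where $C_1$ depends only on $d,s_0,s_1,\LL,\QQ$.
\end{lem}

\begin{proof}
Let $e^\eps=f^\eps_\app-h^\eps$. By Lemma \ref{lem:app} and \eqref{eq:dom}, for almost every frequency, $\hat e^\eps$ is bounded in $L^\infty(0,T;H)$ and tends to zero in $L^2(0,T;\Hp)$. We have
\[
\QQ\big(\hat f^\eps_\app(\zeta),\hat f^\eps_\app(\eta)\big)-\QQ\big(\hat h^\eps(\zeta),\hat h^\eps(\eta)\big)=\QQ\big(\hat e^\eps(\zeta),\hat f^\eps_\app(\eta)\big)+\QQ\big(\hat e^\eps(\eta),\hat h^\eps(\zeta)\big).
\]
The right-hand side tends to zero in $L^2(0,T;\Hm)$ for almost every $(\zeta,\eta)$. This follows from \ref{B3} and the bound $\|\Pp\hat f^\eps_\app\|_{L^2_t\Hp}\le\eps a$. Each term on the left is bounded by $Ca(\zeta)a(\eta)/\max([\zeta],[\eta])$. For the second term this is \eqref{eq:Qh}. For the first it is \eqref{eq:pointQ}, because $\eps\le1/\max([\zeta],[\eta])$ on the spectrum of $f^\eps_\app$. Since $|\KK_0(a,a)|_X<\infty$, dominated convergence in $\eta$ and then in $\xi$ shows that $\Sigma^\eps\to0$ in $L^2(0,T;X(\Hm))$.

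Also $f^\eps_\ini-\mathbf 1_\eps f_\ini\to0$ in $X(H)$. Proposition \ref{prop:hypo} now gives $\mathbf x(g_0)\to0$.

The spectra of $\Sigma^\eps$ and $\mathbf 1_\eps f_\ini$ lie in $[\xi]\le2\eps^{-1/2}$. By \eqref{eq:bern}, their contribution to $\mathbf y(g_0)$ is $O(\eps^{1/2})$. That of $f^\eps_\ini$ is at most $C_1\eps\|f^\eps_\ini\|_\WW$.
\end{proof}

\subsection{The linear term}

The linear term in \eqref{eq:g} is not small, and we handle it by subdividing the time interval. It is essential that the resulting large constant affect only $\mathbf x$. This is the reason why $c_0$ does not depend on the fluid solution.

For a subdivision $0=t_0\le t_1\le\dots\le t_J=T$, we set
\[
\mathbf x_k(g)=\big|N_{t_k}[g]\big|_X,\qquad\mathbf x_*(g)=\max_{1\le k\le J}2^{J-k}\mathbf x_k(g),\qquad\Nt g\Nt=\mathbf x_*(g)+\mathbf y(g).
\]
Then $\mathbf x\le\mathbf x_*\le2^J\mathbf x$. The functions $g$ with $\Nt g\Nt<\infty$, such that $\hat g(\cdot,\xi)$ is continuous in $H$, form a Banach space. We apply \eqref{eq:majorant} and \eqref{eq:KX} on each $[0,t_k)$, and \eqref{eq:majorant} and \eqref{eq:K1} on $[0,T)$. This gives
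\begin{equation}\label{eq:bil}
\mathbf x_*\big(\Psi^\eps[g,g']\big)\le C_*\big(\mathbf x_*(g)\Nt g'\Nt+\mathbf x_*(g')\Nt g\Nt\big),\qquad\Nt\Psi^\eps[g,g']\Nt\le C_*\Nt g\Nt\,\Nt g'\Nt,
\end{equation}
where $C_*$ is independent of $\eps$ and of the subdivision.

\begin{lem}[\ttl{Estimate of the linear term}]\label{lem:linear}
There is an integer $J$ such that, for every small $\eps$, some subdivision into $J$ intervals satisfies, for all $g$,
\[
\mathbf x_*\big(2\Psi^\eps[f^\eps_\app,g]\big)\le\tfrac14\mathbf x_*(g),\qquad\mathbf y\big(2\Psi^\eps[f^\eps_\app,g]\big)\le\tfrac14\Nt g\Nt .
\]
\end{lem}

\begin{proof}
Given $\delta>0$, choose $R\ge1$ such that the restriction $a_\sharp$ of $a$ to $\{1/R\le[\xi]\le R\}$ satisfies $|a-a_\sharp|_X\le\delta$. Split $f^\eps_\app=f_\sharp+f_\flat$ in the same way.

\step{1}{The part $f_\flat$} Its spectrum lies in $[\xi]\le1/\eps$. By \eqref{eq:majorant}, \eqref{eq:Klow}, \eqref{eq:K1} and \eqref{eq:bern}, for any subdivision,
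\[
\mathbf x_*\big(\Psi^\eps[f_\flat,g]\big)\le C\delta\,\mathbf x_*(g),\qquad\mathbf y\big(\Psi^\eps[f_\flat,g]\big)\le C\delta\Nt g\Nt .
\]

\step{2}{The part $f_\sharp$ in the norm $\mathbf x_*$} By \eqref{eq:L2N}, the norm of $f_\sharp$ in $L^2(0,T;X(\Hp))$ is at most $2R|a|_X$. Given $J$, we can therefore choose the subdivision so that the functions $b_l(\zeta)=\|\hat f_\sharp(\cdot,\zeta)\|_{L^2(t_{l-1},t_l;\Hp)}$ satisfy $|b_l|_X\le2RJ^{-1/2}|a|_X$. By \ref{B3},
\[
\big\|\QQ\big(\hat f_\sharp(\zeta),\hat g(\eta)\big)\big\|_{L^2(t_{l-1},t_l;\Hm)}\le C\big(b_l+\eps a_\sharp\big)(\zeta)\,N_{t_l}[g](\eta).
\]
If $b$ vanishes for $[\xi]>R$, then $|b*b'|_X\le R\,|\KK_{1/R}(b,b')|_X\le CR|b|_X|b'|_X$ by \eqref{eq:Klow}. Proposition \ref{prop:hypo} then yields
\[
\mathbf x_k\big(\Psi^\eps[f_\sharp,g]\big)\le CR\big(RJ^{-1/2}+\eps\big)|a|_X\sum_{l\le k}\mathbf x_l(g).
\]
Since $2^{J-k}\sum_{l\le k}\mathbf x_l\le2\mathbf x_*$, we get $\mathbf x_*(\Psi^\eps[f_\sharp,g])\le CR(RJ^{-1/2}+\eps)|a|_X\,\mathbf x_*(g)$.

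\step{3}{The part $f_\sharp$ in the norm $\mathbf y$} On the support of $a_\sharp$, the kernel of $\KK_\eps$ is at most $2R$. It is at most $2\eps^{1/2}$ when $[\eta]>\eps^{-1/2}$. By \eqref{eq:majorant} and \eqref{eq:bern},
\[
\mathbf y\big(\Psi^\eps[f_\sharp,g]\big)\le C\eps|a_\sharp|_1\Big(R\int_{[\eta]\le\eps^{-1/2}}N[g]\dd\eta+\eps^{1/2}\big|N[g]\big|_1\Big)\le CR^2\eps^{1/2}|a|_X\Nt g\Nt .
\]

We conclude by choosing first $\delta$ small, then $J$ large, and finally $\eps$ small.
\end{proof}

\subsection{Existence and convergence}

Let $c_1$ be the constant of Section \ref{sec:uniq}. Choose $c_0$ such that $C_1c_0<\min\{1/(32C_*),c_1/4\}$. As $J$ does not depend on $\eps$, Lemma \ref{lem:source} gives $\limsup\Nt g_0\Nt\le C_1c_0$. By Lemma \ref{lem:linear}, the linear term of \eqref{eq:g} has norm at most $1/2$. Together with \eqref{eq:bil}, this shows that for small $\eps$ the right-hand side of \eqref{eq:g} maps the ball $\Nt g\Nt\le1/(8C_*)$ into itself and is $\frac34$-Lipschitz there.

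The fixed point $g$ satisfies $\Nt g\Nt\le\Nt g_0\Nt+\frac58\Nt g\Nt$, hence $\Nt g\Nt\le3\Nt g_0\Nt$. By the first bounds in \eqref{eq:bil} and in Lemma \ref{lem:linear}, it also satisfies
\[
\mathbf x_*(g)\le\mathbf x_*(g_0)+\tfrac14\mathbf x_*(g)+\tfrac14\mathbf x_*(g).
\]
Therefore
\begin{equation}\label{eq:gto0}
\mathbf x(g)\le2^{J+1}\mathbf x(g_0)\xrightarrow[\eps\to0]{}0 .
\end{equation}
The function $f^\eps=f^\eps_\app+g$ solves \eqref{eq:kin}. Since $\mathbf y(f^\eps_\app)=O(\eps^{1/2})$ by \eqref{eq:bern}, we have $\mathbf y(f^\eps)\le c_1$ for small $\eps$. Also $\mathbf x(f^\eps)\le|a|_X+\mathbf x(g)$. This proves \ttl{(1)}, except for uniqueness.

We have $f^\eps_\err=g+(f^\eps_\app-h^\eps-f^\eps_\kin)$. By \eqref{eq:gto0} and Lemma \ref{lem:app}, we obtain \ttl{(3)}, together with the convergence of $f^\eps_\err$ in $L^\infty(0,T;X(H))$ and of $m_\eps(D_x)\PP f^\eps_\err$ in $L^2(0,T;X)$. For the microscopic part, the function $m_\eps\|\Pp(\hat f^\eps_\app-\hat f^\eps_\kin)\|_{L^2_t\Hp}$ is at most $\eps m_\eps a$, which tends to zero in $X$ by dominated convergence. This proves the statement on $f^\eps_\err$.

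The statement on $f^\eps_\kin$ follows from the spectral theorem and dominated convergence. That on $f^\eps_\wave$ in the torus is contained in the proof of Proposition \ref{prop:avg}. In $\R^d$, the Cauchy-Schwarz inequality gives
\[
\sup_{t\ge t_*}\|f^\eps_\wave(t)\|_{L^\infty_x(H)}\le\int e^{-\kappa_\wave t_*|\xi|^2}\|\hat f_\ini(\xi)\|\dd\xi\le Ct_*^{-1/2}\|f_\ini\|_{X(H)}.
\]
We may thus assume that $\PP\hat f_\ini\in C_c^\infty(\R^d\setminus\{0\})$. The dispersive estimate for the wave equation \cite[Proposition 8.15]{BCD} and the boundedness of the heat flow on $L^\infty$ then give a bound $O((\eps/t_*)^{(d-1)/2})$. This completes \ttl{(2)}.

\subsection{Uniqueness}\label{sec:uniq}

Let $f$ and $f'$ be two solutions satisfying the bound with $c_1$, which coincide at a time $\tau$. Let $I=[\tau,\tau']$ and
\[
z(\xi)=\sup_I\|\hat f-\hat f'\|+\eps^{-1}\|\Pp(\hat f-\hat f')\|_{L^2(I;\Hp)} .
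\]
The difference $f-f'$ solves the linear equation with the source $\eps^{-1}\QQ(f+f',f-f')$. By \eqref{eq:energy}, \ref{B1} and \ref{B3},
\[
|z|_1\le C\Big(\int\|\hat f+\hat f'\|_{L^2(I;\Hp)}\dd\xi+2c_1\Big)|z|_1 .
\]
We fix $c_1=1/(4C)$. The integral tends to zero as $\tau'\to\tau$, so $z=0$ if $I$ is short enough. By continuity in time, $f=f'$ on $[0,T)$. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Proof of Proposition \ref{prop:counter}}\label{sec:counter}

Let $\mu$ be the standard Maxwellian and $\LL=-\Pp$, so that $\Hp=H=\Hm$. For $j\ge1$, choose a real radial unit vector $e_j\in H$, orthogonal to $\Ker\LL$ and supported in $\{2^{-j-1}<|v|<2^{-j}\}$. Set
\[
\QQ(f,g)=\sum_j\la f,e_j\ra\la g,e_j\ra e_j .
\]
Then $\|\QQ(f,g)\|\le\|f\|\,\|g\|$. All the assumptions hold, \ref{L4} being a consequence of Lemma \ref{lem:cutoff}.

The solution of $\partial_sy=-y+y^2$ with $y(0,x)=2e^{-|x|^2}$ is
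\[
y(s,x)=\frac{2e^{-s}e^{-|x|^2}}{1-2(1-e^{-s})e^{-|x|^2}} .
\]
It is a Schwartz function of $x$ for $s<\log2$. As $s\uparrow\log2$, it converges pointwise to $(e^{|x|^2}-1)^{-1}$, which is not in $L^d$. Since $\dot H^{d/2-1}\subset L^d$, Fatou's lemma provides $s_\eps<\log2$ with $\|y(s_\eps)\|_X\ge\eps^{-2}$. Define
\[
\tilde f_j(t,x,v)=\eps^{-1}y(t/\eps^2,x/\eps^2)\,e_j(v),\qquad t_\eps=\eps^2s_\eps .
\]
By scaling, $\|\tilde f_j(t)\|_{X(H)}=\eps\|y(t/\eps^2)\|_X$. As the Fourier transform of a Gaussian is positive, $\eps\|\tilde f_j(0)\|_\WW=y(0,0)=2$.

The function $\tilde f_j$ solves \eqref{eq:kin} up to the error $\eps^{-1}v\cdot\nabla_x\tilde f_j$. For fixed $\eps$, this error is $O(2^{-j})$ in $C([0,t_\eps];H^d_x(H))$, while the norm of $\tilde f_j$ in this space does not depend on $j$. The linear flow is a contraction on $H^d_x(H)$, and $\QQ$ is bounded on it. By Gronwall's lemma, for $j=j(\eps)$ large enough, the solution $f^\eps$ with datum $\tilde f_j(0)$ exists on $[0,t_\eps]$ and stays within distance $1$ of $\tilde f_j$ in $H^d_x(H)$. It is the only solution, because $\QQ$ is also bounded on $\WW$. Hence $\|f^\eps(0)\|_{X(H)}=O(\eps)$, whereas $\|f^\eps(t_\eps)\|_{X(H)}\ge\eps^{-1}-C$.\qed

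\appendix

\section{About the assumptions}\label{app}

\subsection{The framework of Gervais and Lods}\label{app:GL}

The hypotheses of \cite[Theorem 1.10]{GL} contain \ref{L1}, \ref{L2}, \ref{B1} and \ref{B2}. They give a spectral gap, so that $\Hp\subset H\subset\Hm$. They also give $|v|\Ker\LL\subset H$ \cite[Remark 1.2]{GL}, whence the sixth moment and \ref{L3}. By coercivity, the dissipation norm used there is dominated by $\|\cdot\|_\bullet$. Their bilinear estimate therefore implies the first bound in \eqref{eq:B3bis}, and hence \ref{B3}.

It remains to check \ref{L4}. In \cite{GL}, one has $\LL=\mathcal A+\mathcal B$ with $\mathcal A$ bounded. For large $z>0$, the resolvent $\mathcal R=(z-\mathcal B+iv\cdot\xi)^{-1}$ is $O(1/z)$ on $H$, and it preserves a dense subspace $H_1$ with $|v|H_1\subset H$. Let $\mathscr C$ be the set of $f$ in the domain of $\LL$ such that $|v|f\in H$; it is contained in $\TT$. For $z\ge1$ large, $(z-\LL+iv\cdot\xi)\mathscr C$ contains $(1-\mathcal A\mathcal R)H_1$, and so it is dense in $H$. For $\xi=0$ this shows that $\mathscr C$ is a core for $\LL$. Thus $\TT$ is dense in $V$.

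Let now $f,F$ be as in \ref{L4}. Take $f_n\in\mathscr C$ such that $(z-\LL+iv\cdot\xi)f_n\to(z-\LL)f+F$ in $V'$. Since $\re\la(z-\LL+iv\cdot\xi)g,g\ra\ge\|g\|_V^2$ on $\mathscr C$, the sequence $f_n$ converges in $V$ to some $\tilde f$. The difference $f-\tilde f$ is orthogonal to the dense set $(z-\LL-iv\cdot\xi)\mathscr C$, so $\tilde f=f$. Consequently $i(v\cdot\xi)f_n\to F$ in $V'$, and $\re\la F,f\ra=\lim\re\la i(v\cdot\xi)f_n,f_n\ra=0$.

\subsection{A criterion for \ref{L4}}

Fix a real function $\rho\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and let $\rho_R(v)=\rho(v/R)$.

\begin{lem}\label{lem:cutoff}
Assume that $\|\mathbf 1_{|v|\le R}f\|\le C_R\|f\|_\bullet$ for all $R$ and $f\in V$, and that the multiplications by $\rho_R$, $R\ge1$, are uniformly bounded on $V$. Then \ref{L4} holds.
\end{lem}

\begin{proof}
By duality, compactly supported elements of $H$ belong to $\Hm$. Hence $\rho_Rf\in\TT$ for $f\in V$. These functions converge to $f$ in $H$ and are bounded in $V$, so they converge weakly in $V$. The subspace $\TT$ is therefore dense. If $f,F$ are as in \ref{L4}, then $\la F,\rho_Rf\ra=i\la f,(v\cdot\xi)\rho_Rf\ra$ is purely imaginary, and we let $R\to\infty$.
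\end{proof}

\subsection{Proof of Corollary \ref{cor:models}}

Let $Q$ be the Landau or Boltzmann operator, $\QQ$ its symmetric part, and $\LL=2\QQ(\mu,\cdot)$, realized as a Friedrichs extension. We identify $H$ with $L^2$ through $f=\sqrt\mu\,g$, we write $\|g\|_\bullet$ for $\|f\|_\bullet$, and we set $\Gamma(g,g')=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu g')$. It suffices to consider real functions. Assumptions \ref{L1}, \ref{L2}, \ref{B1} and \ref{B2} are classical.

In each case the description of $\|\cdot\|_\bullet$ recalled below gives $\|\la v\ra^{\gamma/2+s}g\|_{L^2}\le C\|g\|_\bullet$, where $s=1$ for the Landau operator and $s=0$ in the cutoff case. This implies \ref{L3} and the first hypothesis of Lemma \ref{lem:cutoff}. The identity $2\QQ(\phi,\phi')=-\LL(\phi\phi'/\mu)$ for $\phi,\phi'\in\Ker\LL$ \cite{BGL}, together with $\|\mathbf A\|=1$ and $\|\mathbf B\|=\|\chi\|$, gives $\vartheta_\inc=\vartheta_\Bou=1$. It remains to check the bound on the cut-offs and \eqref{eq:B3bis}.

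\subsubsection{The Landau equation}

Let $\mathsf a(z)=|z|^\gamma(|z|^2\mathrm{Id}-z\otimes z)$ and $\sigma=\mathsf a*\mu$. The following facts are due to Guo \cite{Guo02}:
\[
\sigma(v)\eta\cdot\eta\approx\la v\ra^\gamma\big(|\eta|^2+|v\wedge\eta|^2\big),\qquad\|g\|_\bullet^2\approx\int\big(\sigma\nabla g\cdot\nabla g+\la v\ra^{\gamma+2}g^2\big)\dd v,
\]
and the first bound in \eqref{eq:B3bis} holds \cite[Theorem 3]{Guo02}. The cut-offs are uniformly bounded on $V$, because $\sigma\nabla\rho_R\cdot\nabla\rho_R\le C\la v\ra^{\gamma+2}$.

For the second bound we use the symmetrized weak form, in which a star denotes evaluation at $v_*$:
\begin{multline*}
\la\QQ(\mu F,\mu G),\mu\Phi\ra\\
=-\frac14\iint\mu\mu_*\,\mathsf a(v-v_*)\big(F_*\nabla G+G_*\nabla F-F(\nabla G)_*-G(\nabla F)_*\big)\cdot\big(\nabla\Phi-(\nabla\Phi)_*\big).
\end{multline*}
The Dirichlet form of $\mu\Phi$ is $\frac12\iint\mu\mu_*\,\mathsf a\,(\nabla\Phi-(\nabla\Phi)_*)\cdot(\nabla\Phi-(\nabla\Phi)_*)$. The Cauchy-Schwarz inequality thus gives
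\[
\|\QQ(\mu F,\mu G)\|_\circ^2\le C\iint\mu\mu_*\big(F_*^2\,\mathsf a\nabla G\cdot\nabla G+G_*^2\,\mathsf a\nabla F\cdot\nabla F\big).
\]
Let $G$ be a polynomial. The first term is at most $C\int\la v\ra^{\gamma+2}\mu F^2$. Since $\mathsf a(z)\eta\cdot\eta=|z|^\gamma|z\wedge\eta|^2$, one has $\mathsf a*(\mu G^2)\le C\sigma$, and the second term is at most $C\int\mu\,\sigma\nabla F\cdot\nabla F$. With $g=\sqrt\mu F$ we have $\sqrt\mu\,\nabla F=\nabla g+\frac v2g$, so both terms are bounded by $C\|g\|_\bullet^2$.

\subsubsection{The non-cutoff Boltzmann equation}

Let $B=|v-v_*|^\gamma b$, and let primes denote post-collisional values. Integrals containing $B$ are over $(v,v_*)$ and the unit sphere. We use the following results of Alexandre, Morimoto, Ukai, Xu and Yang. By \cite[Section 2]{AMUXY1},
\begin{equation}\label{eq:triple}
\|g\|_\bullet^2\approx\int B\mu_*(g'-g)^2+\int Bg_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2,
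\end{equation}
and this norm controls both $\|\la v\ra^{\gamma/2+s}g\|_{L^2}^2$ and $\int B\mu_*^{1/2}(g'-g)^2$. By \cite{AMUXY2} (see also \cite{MS}), for $\gamma>\max(-3,-\frac32-2s)$,
\begin{equation}\label{eq:tri}
\|\Gamma(g_1,g_2)\|_\circ\le C\|g_1\|_{L^2}\|g_2\|_\bullet .
\end{equation}
This gives the first bound in \eqref{eq:B3bis}. We also use that the integral of $B\min(1,|v'-v|^2)$ over the sphere is at most $C|v-v_*|^{\gamma+2s}$. It follows that
\begin{equation}\label{eq:aux}
\int B\min(1,|v'-v|^2)\,\mu_*^{1/2}g^2\le C\|\la v\ra^{\gamma/2+s}g\|_{L^2}^2 .
\end{equation}
Since $|\rho_R(v')-\rho_R(v)|\le C\min(1,|v'-v|)$, estimates \eqref{eq:triple} and \eqref{eq:aux} show that the cut-offs are uniformly bounded on $V$.

Let $\phi$ be a polynomial times $\sqrt\mu$. The term $\Gamma(\phi,g)$ is covered by \eqref{eq:tri}. For the other one, the pre-post collisional change of variables gives
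\[
\big(\Gamma(g,\phi),h\big)_{L^2}=\frac12\int B\,(g_*'\phi'-g_*\phi)\big(\sqrt{\mu_*}\,h-\sqrt{\mu_*'}\,h'\big).
\]
By \eqref{eq:triple}, $\int B(\sqrt{\mu_*}h-\sqrt{\mu_*'}h')^2\le C\|h\|_\bullet^2$. In $\int B(g_*'\phi'-g_*\phi)^2$ we may, by the same symmetry, restrict to $|v|\le|v'|$. There $|\phi'|\le C\mu^{1/4}$ and $|\phi'-\phi|\le C\mu^{1/4}\min(1,|v'-v|)$, so that
\[
(g_*'\phi'-g_*\phi)^2\le C\mu^{1/2}\big((g_*'-g_*)^2+\min(1,|v'-v|^2)\,g_*^2\big).
\]
After exchanging $v$ and $v_*$ and using \eqref{eq:aux}, we see that this integral is at most $C\|g\|_\bullet^2$. The Cauchy-Schwarz inequality gives the second bound in \eqref{eq:B3bis}.

\subsubsection{The cutoff Boltzmann equation}

Here $\|g\|_\bullet\approx\|\la v\ra^{\gamma/2}g\|_{L^2}$; see \cite{Guo03} for $\gamma<0$ and \cite[Appendix A]{GL} for $\gamma\ge0$. The cut-offs are clearly bounded. The weight $W=(1+|v|^2+|v_*|^2)^{\gamma/2}$ is preserved by collisions. Applying the Cauchy-Schwarz inequality to the gain and loss terms, we get
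\[
\big|(\Gamma(g_1,g_2),h)_{L^2}\big|^2\le C\iint W\,g_1(v_*)^2g_2(v)^2\dd v\dd v_*\iint|v-v_*|^{2\gamma}W^{-1}\mu_*h(v)^2\dd v\dd v_* .
\]
As $2\gamma>-3$, the last integral is at most $C\|h\|_\bullet^2$. If $\gamma\ge0$, then $W\le\la v\ra^\gamma+\la v_*\ra^\gamma$. This gives the first bound in \eqref{eq:B3bis}, and the second follows from the spectral gap. If $\gamma<0$, then $W\le\min(\la v\ra^\gamma,\la v_*\ra^\gamma)$, which gives $\|\QQ(f,g)\|_\circ\le C\|f\|_\bullet\|g\|$ and hence \ref{B3}.\qed

\begin{thebibliography}{99}

\bibitem{AMUXY1} \textsc{R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang}, The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential, \textit{J. Funct. Anal.} \textbf{262} (2012), 915--1010.

\bibitem{AMUXY2} \textsc{R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang}, Local existence with mild regularity for the Boltzmann equation, \textit{Kinet. Relat. Models} \textbf{6} (2013), 1011--1041.

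\bibitem{BCD} \textsc{H. Bahouri, J.-Y. Chemin, R. Danchin}, \textbf{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BGL} \textsc{C. Bardos, F. Golse, C. D. Levermore}, Fluid dynamic limits of kinetic equations. I. Formal derivations, \textit{J. Stat. Phys.} \textbf{63} (1991), 323--344.

\bibitem{BU} \textsc{C. Bardos, S. Ukai}, The classical incompressible Navier-Stokes limit of the Boltzmann equation, \textit{Math. Models Methods Appl. Sci.} \textbf{1} (1991), 235--257.

\bibitem{BKM} \textsc{\'E. Bouin, L. Kanzler, C. Mouhot}, Quantitative fluid approximation in fractional regimes of transport equations with more invariants, arXiv:2405.05943.

\bibitem{CC} \textsc{C. Cao, K. Carrapatoso}, Hydrodynamic limit for the non-cutoff Boltzmann equation, \textit{Ann. Inst. H. Poincar\'e C} \textbf{43} (2026), 417--482, and its corrigendum.

\bibitem{CGT} \textsc{K. Carrapatoso, I. Gallagher, I. Tristani}, The Navier-Stokes limit of kinetic equations for low regularity data, \textit{Tunis. J. Math.} \textbf{8} (2026), 497--538; arXiv:2503.12046.

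\bibitem{D1} \textsc{R. Danchin}, Zero Mach number limit in critical spaces for compressible Navier-Stokes equations, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{35} (2002), 27--75.

\bibitem{D2} \textsc{R. Danchin}, Zero Mach number limit for compressible flows with periodic boundary conditions, \textit{Amer. J. Math.} \textbf{124} (2002), 1153--1219.

\bibitem{Duan} \textsc{R. Duan}, Hypocoercivity of linear degenerately dissipative kinetic equations, \textit{Nonlinearity} \textbf{24} (2011), 2165--2189.

\bibitem{DLSS} \textsc{R. Duan, S. Liu, S. Sakamoto, R. M. Strain}, Global mild solutions of the Landau and non-cutoff Boltzmann equations, \textit{Comm. Pure Appl. Math.} \textbf{74} (2021), 932--1020.

\bibitem{EP} \textsc{R. S. Ellis, M. A. Pinsky}, The first and second fluid approximations to the linearized Boltzmann equation, \textit{J. Math. Pures Appl.} \textbf{54} (1975), 125--156.

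\bibitem{GIP} \textsc{I. Gallagher, D. Iftimie, F. Planchon}, Asymptotics and stability for global solutions to the Navier-Stokes equations, \textit{Ann. Inst. Fourier} \textbf{53} (2003), 1387--1424.

\bibitem{GT} \textsc{I. Gallagher, I. Tristani}, On the convergence of smooth solutions from Boltzmann to Navier-Stokes, \textit{Ann. H. Lebesgue} \textbf{3} (2020), 561--614.

\bibitem{GL} \textsc{P. Gervais, B. Lods}, Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap, \textit{Ann. H. Lebesgue} \textbf{7} (2024), 969--1098; arXiv:2304.11698.

\bibitem{GSR} \textsc{F. Golse, L. Saint-Raymond}, The Navier-Stokes limit of the Boltzmann equation for bounded collision kernels, \textit{Invent. Math.} \textbf{155} (2004), 81--161.

\bibitem{Guo02} \textsc{Y. Guo}, The Landau equation in a periodic box, \textit{Comm. Math. Phys.} \textbf{231} (2002), 391--434.

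\bibitem{Guo03} \textsc{Y. Guo}, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, \textit{Arch. Ration. Mech. Anal.} \textbf{169} (2003), 305--353.

\bibitem{JL} \textsc{N. Jiang, C. D. Levermore}, Weakly nonlinear-dissipative approximations of hyperbolic-parabolic systems with entropy, \textit{Arch. Ration. Mech. Anal.} \textbf{201} (2011), 377--412.

\bibitem{JWZ} \textsc{N. Jiang, C. Wang, K. Zhou}, The incompressible Navier-Stokes-Fourier limits from Boltzmann-Fermi-Dirac equation for low regularity data, arXiv:2509.21030.

\bibitem{JXZ} \textsc{N. Jiang, C.-J. Xu, H. Zhao}, Incompressible Navier-Stokes-Fourier limit from the Boltzmann equation: classical solutions, \textit{Indiana Univ. Math. J.} \textbf{67} (2018), 1817--1855.

\bibitem{Kaw} \textsc{S. Kawashima}, The Boltzmann equation and thirteen moments, \textit{Japan J. Appl. Math.} \textbf{7} (1990), 301--320.

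\bibitem{KV} \textsc{C. Kipnis, S. R. S. Varadhan}, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \textit{Comm. Math. Phys.} \textbf{104} (1986), 1--19.

\bibitem{LS} \textsc{Y. Le Jan, A.-S. Sznitman}, Stochastic cascades and 3-dimensional Navier-Stokes equations, \textit{Probab. Theory Related Fields} \textbf{109} (1997), 343--366.

\bibitem{Lions} \textsc{J.-L. Lions}, \textbf{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{Mas} \textsc{N. Masmoudi}, Incompressible, inviscid limit of the compressible Navier-Stokes system, \textit{Ann. Inst. H. Poincar\'e C} \textbf{18} (2001), 199--224.

\bibitem{MS} \textsc{Y. Morimoto, S. Sakamoto}, Global solutions in the critical Besov space for the non-cutoff Boltzmann equation, \textit{J. Differential Equations} \textbf{261} (2016), 4073--4134.

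\bibitem{Sch} \textsc{S. Schochet}, Fast singular limits of hyperbolic PDEs, \textit{J. Differential Equations} \textbf{114} (1994), 476--512.

\end{thebibliography}

\end{document}
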